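\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\numberwithin{equation}{section}
\title{Connectedness of branch loci of Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bujalance, Etayo, Mart\'{\i}nez and Szepietowski showed that the branch locus of the moduli space of closed nonorientable Klein surfaces is connected in genus 4 and 5. We prove that the branch locus is connected for every topological type of Klein surface, with or without boundary, and that even its preimage in the Teichm\"uller space is connected. The main step is to show that any two involutions in the mapping class group are joined by a sequence of involutions in which consecutive terms commute. We also prove that the real curves form a connected subset of the Teichm\"uller space of a closed orientable surface, which strengthens a theorem of Buser, Sepp\"al\"a and Silhol.
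\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact connected surface of negative Euler characteristic, possibly nonorientable and possibly with boundary. The \emph{mapping class group} $\Mod(X)$ is the group of isotopy classes of all homeomorphisms of $X$. They may reverse the orientation, and neither homeomorphisms nor isotopies are required to fix the boundary. This group acts properly discontinuously on the \emph{Teichm\"uller space} $\Teich(X)$ of hyperbolic structures with geodesic boundary, and the quotient is the moduli space of Klein surfaces homeomorphic to $X$. Unless $X$ is closed and orientable, it is the moduli space of real algebraic curves of a fixed topological type. We denote by $\Br(X)\subset\Teich(X)$ the set of structures which admit a nontrivial isometry. Its image in the moduli space is called the \emph{branch locus}.

For Riemann surfaces, where only conformal automorphisms are counted, the branch locus is usually disconnected. Kulkarni \cite{Kulkarni} found isolated points in it, and Bartolini, Costa and Izquierdo \cite{BCI} proved that it is connected for only finitely many genera, the largest being 59. In contrast, the branch locus is connected for orientable Klein surfaces, closed \cite{BCIP} or bordered \cite{CIP}. The problem for nonorientable surfaces was studied by Bujalance, Etayo, Mart\'{\i}nez and Szepietowski \cite{BEMS}. They classified automorphisms of prime order of closed nonorientable surfaces and deduced that the branch locus is connected in genus 4 and 5. As far as we know, the general nonorientable case has remained open. We settle it for every genus and every number of boundary components by proving that $\Br(X)$ itself is connected. This stronger statement appears to be new for orientable surfaces as well.

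In Section \ref{sec:pre} we fix the terminology and recall generating sets of mapping class groups. We also show that every map of prime order can be accompanied by an additional symmetry (Proposition \ref{prop:extend}).

In Section \ref{sec:sums} we show that a part of an involution can be replaced by a different one in such a way that the old and the new involution commute with a third (Lemma \ref{lem:replace}). For this we cut along an invariant circle, cap off, and absorb a difference of angles in a fractional Dehn twist. This technique is used for roots of Dehn twists in \cite{MS,MR} and, on nonorientable surfaces, in \cite{ParlakStukow}. A short list of replacements then brings every involution to one normal form (Theorem \ref{thm:normal}). Commuting involutions were used to link strata of moduli spaces already in \cite{CI,BEMS}, but our replacements are local, so we need no classification of involutions.

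In Section \ref{sec:graph} we prove that the commuting graph of involutions in $\Mod(X)$ is connected (Theorem \ref{thm:graph}). In Section \ref{sec:branch} we deduce our main result, that $\Br(X)$ and the branch locus are connected for every $X$ (Theorem \ref{thm:main} and Corollary \ref{cor:moduli}).

Section \ref{sec:riemann} concerns Riemann surfaces. Following work of Sepp\"al\"a \cite{Seppala}, Buser, Sepp\"al\"a and Silhol \cite{BSS} proved that the real curves form a connected subset of the moduli space of complex curves. We show that this is true already in the Teichm\"uller space (Theorem \ref{thm:real}), and we obtain a similar result for the hyperelliptic component of the classical branch locus (Theorem \ref{thm:conformal}).

\section{Preliminaries}\label{sec:pre}
The stabilizer in $\Mod(X)$ of a point of $\Teich(X)$ is the isometry group of the corresponding structure. We need the following well-known result.

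\begin{prop}[\cite{Kerckhoff,MacbeathSingerman}]\label{prop:fix}
The fixed set in $\Teich(X)$ of any finite subgroup of $\Mod(X)$ is nonempty and connected.
\end{prop}

Recall also that a finite group of homeomorphisms of a compact surface is conjugate to a group of isometries of a metric of constant curvature. In particular, it is conjugate to a linear group near a fixed point and on an invariant disk.

A \emph{marked surface} is a closed connected surface $S$ with a finite set $P$ of marked points. Homeomorphisms of marked surfaces are always assumed to preserve this set. Collapsing each boundary circle of $X$ to a point gives a marked surface $(S,P)$ and identifies $\Mod(X)$ with the group $\Mod(S,P)$ of isotopy classes of its homeomorphisms. By the above, an element of finite order of this group is represented by a homeomorphism of the same order, and no nontrivial periodic homeomorphism represents the identity. Auxiliary marked surfaces will be allowed to have any Euler characteristic.

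The fixed set of an involution $\sigma$ of $S$ consists of isolated points and circles, called \emph{ovals}. We say that $\sigma$ is a \emph{reflection} if it has an oval, and a \emph{half-turn at $x$} if $x$ is an isolated fixed point. An involution may be both.

The quotient $Q=S/\sigma$ is a compact surface with one boundary circle for each oval. Let $B\subset Q$ be the set of \emph{branch points}, that is, images of isolated fixed points. Branch points and images of marked points will be called \emph{special}. Cutting $S$ along the ovals gives a double cover of $Q$, possibly disconnected, which is branched over $B$ and is described by a homomorphism
\[\theta\colon H_1(Q\setminus B;\zz)\to\zz_2.\]
We recover $S$ by identifying the two points over each point of $\partial Q$. Hence $Q$, $B$, $\theta$ and the image of $P$ determine $\sigma$ up to conjugacy.

To \emph{blow up} a point of a smooth surface is to replace it by the \emph{exceptional circle} of tangent lines at this point. This adds a crosscap. Diffeomorphisms preserving the set of blown up points, and smooth curves passing through them, lift to the blow-up. We write $E=\rr^2/\zz^2$, and $t_c$ denotes a Dehn twist about a two-sided circle $c$.

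\begin{prop}[Lickorish, see {\cite[Section 4.4]{FM}}]\label{prop:lick}
Let $S$ be the double of a planar surface $F$ with boundary circles $b_0,b_1,\ldots,b_h$. The group of orientation-preserving mapping classes of $S$ is generated by the twists about $b_1,\ldots,b_h$ and about the doubles of arcs in $F$ which join different boundary circles.
\end{prop}

Now let $N$ be a sphere or a disk blown up at points $q_1,\ldots,q_g$, lying in this order on the equator or on a diameter. Let $\alpha_i$ be the lift of a smooth simple closed curve which runs along this line through $q_i$ and $q_{i+1}$ and returns on one side of it. If $g\geq4$, define $\beta$ in the same way using $q_1,q_2,q_3,q_4$. The \emph{crosscap transposition} $u_i$ is the lift of the half twist interchanging $q_i$ and $q_{i+1}$.

\begin{prop}[{\cite[Section 3]{ParisSzep}}]\label{prop:nonor}
The group of isotopy classes of homeomorphisms of $N$ fixing $\partial N$ pointwise is generated by $t_{\alpha_i}$ and $u_i$ for $1\leq i<g$, together with $t_\beta$ if $g\geq4$.
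\end{prop}

The next lemma takes care of the marked points.

\begin{lem}\label{lem:birman}
Let $D\subset S$ be a disk containing $P=\{p_1,\ldots,p_k\}$, $k\geq1$. Suppose that a subgroup $H\leq\Mod(S,P)$ maps onto $\Mod(S)$ and contains all braids supported in $D$. Suppose also that $H$ contains the pushes of $p_1$ along a set of loops which, together with the loops in $D$, generate $\pi_1(S\setminus\{p_2,\ldots,p_k\},p_1)$. Then $H=\Mod(S,P)$.
\end{lem}
\begin{proof}
The kernel of $\Mod(S,P)\to\Mod(S)$ is a quotient of the braid group of $S$ on $k$ strands. The group $H$ contains all pushes of $p_1$ and hence, by conjugation, all pushes of every $p_i$. These generate the pure braid group \cite{Birman}, and the braids in $D$ realize all permutations of $P$.
\end{proof}

We now construct the additional symmetries, first on the quotient.

\begin{lem}\label{lem:mirror}
Let $Q$ be a compact connected surface, $A$ a finite subset of its interior, $p$ a prime, and $\theta\colon H_1(Q\setminus A;\zz)\to\zz_p$ a homomorphism. There is an involution $\xi$ of $Q$ which fixes $A$ and some interior arc pointwise, reflects each boundary circle, and satisfies $\theta\xi_*=-\theta$. Given a finite set $A'\subset\partial Q$ and a point $y\in\partial Q\setminus A'$, we can also require that $\xi(A')=A'$ and $\xi(y)=y$.
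\end{lem}
\begin{proof}
Start with the reflection of a sphere in its equator. Place the points of $A$ on the equator and remove an invariant disk for each boundary circle. If $Q$ is nonorientable, blow up a suitable number of points of the equator. Otherwise, attach equivariantly along the equator a suitable number of copies of $E$ with the involution $(u,v)\mapsto(u,-v)$, using a small disk about $(0,0)$. This gives a model of $(Q,A)$ with an involution $\xi$.

The group $H_1(Q\setminus A;\zz)$ is generated by the boundary circles, small circles about the points of $A$, the exceptional circles, and the circles $u=\frac12$ and $v=\frac12$ in the tori. The map $\xi$ preserves all these circles, and it reverses all of them except the circles $v=\frac12$. Every homomorphism $\zz^2\to\zz_p$ vanishes on a primitive vector. So, after changing the identification of $Q$ with the model inside the one-holed tori, we can assume that $\theta$ vanishes on the circles $v=\frac12$. Then $\theta\xi_*=-\theta$.

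Finally, slide $y$ to a fixed point of $\xi$, and slide the points of $A'$ on each boundary circle to a symmetric position. If their number on a circle is odd, one of them goes to a fixed point other than $y$. This isotopy extends over a collar and does not affect $\theta$.
\end{proof}

\begin{prop}\label{prop:extend}
The following hold on any marked surface.
\begin{enumerate}
\item Every involution commutes with a reflection.
\item If $x$ is an unmarked point on an oval of a reflection $\sigma$, then $\sigma$ commutes with a half-turn at $x$.
\item Every homeomorphism of odd prime order $p$ belongs to a group of homeomorphisms of order $2p$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma$ be an involution. Apply Lemma \ref{lem:mirror} to $Q=S/\sigma$ and $\theta$, taking for $A$ and $A'$ the special points in the interior and on the boundary. In case (2) let $y$ be the image of $x$. Since $\xi$ preserves $\theta$, it has two lifts to the branched double cover which commute with the covering involution. One of them fixes the preimage of the fixed arc of $\xi$ pointwise. Its square is a covering transformation which fixes an unbranched fibre, hence it is the identity. This lift descends to a reflection $\tau$ of $S$ which commutes with $\sigma$ and preserves $P$. This proves (1). In case (2) the group $\gen{\sigma,\tau}\cong\zz_2\times\zz_2$ fixes $x$, so near $x$ it acts as the group of matrices $\mathrm{diag}(\pm1,\pm1)$. Therefore it contains a half-turn at $x$.

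A map $f$ of odd prime order has only isolated fixed points. Let $A\subset Q=S/\gen{f}$ be the image of the fixed and the marked points, and let $\theta$ describe the cyclic cover of $Q\setminus A$. The involution $\xi$ of Lemma \ref{lem:mirror} preserves $\ker\theta$, so it lifts to $S$. The lifts of $\xi$ and of the identity form the required group.
\end{proof}

\section{Connected sums of reflections}\label{sec:sums}
Let $\Inv(X)$ be the graph whose vertices are the elements of order two in $\Mod(X)$, two vertices being adjacent if they commute. The group $\Mod(X)$ acts on $\Inv(X)$ by conjugation. In this section we prove that it permutes the components transitively.

Let $r$ be a reflection of a marked surface $K$, and let $x_1,\ldots,x_m$ be distinct unmarked points on its ovals. For each $i$ take a reflection of another marked surface and an unmarked point on one of its ovals. Remove small invariant disks about all these points, and glue the $i$-th surface equivariantly to the boundary of the disk $D_i$ about $x_i$. We call the resulting reflection a \emph{sum}, and we say that $r$ is its \emph{summand}. Each gluing reduces the total number of ovals by one.

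Conversely, let $\sigma$ be a reflection of $S$, and let $a$ be a properly embedded arc which separates $S/\sigma$ and misses the special points. The preimage of $a$ is a separating circle which is reflected by $\sigma$. Cutting along it and capping off with disks expresses $\sigma$ as a sum.

The disks $D_i$ project to half-disks without special points, and any two choices of these half-disks are ambient isotopic. Thus the choice of the disks matters only up to a homeomorphism commuting with $r$. In particular, if an involution $j$ commutes with $r$ and is a half-turn at each $x_i$, we can and will assume that $j$ preserves each $D_i$.

\begin{lem}\label{lem:replace}
Let a reflection $\sigma$ of $S$ be a sum as above, and let $Y\subset S$ be the subsurface coming from $K$. Suppose that $j$ is an involution of $K$ which commutes with $r$ and is a half-turn at each $x_i$.
\begin{enumerate}
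\item The restriction $j|_Y$ extends to an involution $\iota$ of $S$ commuting with $\sigma$.
\item Let $r'$ be another reflection of $K$ which commutes with $j$ and has all $x_i$ on its ovals. There is a homeomorphism $\varphi$ of $K$, commuting with $j$ and supported near the disks $D_i$, such that $\varphi r'\varphi^{-1}=r$ on each $D_i$. The reflection $\sigma'$ of $S$ which equals $\varphi r'\varphi^{-1}$ on $Y$ and $\sigma$ outside $Y$ commutes with $\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{prop:extend}(2), the piece of $S$ attached along $\partial D_i$ has an involution $j_i$ which commutes with $\sigma$ and acts freely on $\partial D_i$. Both $j$ and $j_i$ induce reflections of the interval $\partial D_i/\sigma$, and these are conjugate by a homeomorphism fixing its ends. Lift this homeomorphism to one preserving both halves of $\partial D_i$, and extend the lift $\sigma$-equivariantly over a collar. After conjugating $j_i$ by the extension, we have $j_i\in\{j,\sigma j\}$ on $\partial D_i$. Since $\sigma j$ has fixed points on this circle, $j_i=j$ there. So $j|_Y$ and the maps $j_i$ fit together, which proves (1).

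Near $x_i$ both $\gen{j,r}$ and $\gen{j,r'}$ are conjugate to the group of matrices $\mathrm{diag}(\pm1,\pm1)$. Hence there are a $\gen{j,r'}$-invariant disk $D_i'\subset D_i$ about $x_i$ and an orientation-preserving homeomorphism $D_i'\to D_i$ which commutes with $j$ and conjugates $r'$ to $r$. The induced map of disks in $K/j$ extends to a homeomorphism supported in a slightly larger disk. Doing this for every $i$ and lifting to $K$, we obtain $\varphi$. On $D_i'$ it is the chosen homeomorphism, possibly composed with $j$, so $\varphi r'\varphi^{-1}=r$ on $D_i$. Thus $\sigma'$ is well defined, and it commutes with $\iota$ both on $Y$ and outside $Y$.
\end{proof}

When $(S,P)$ comes from $X$, the reflections $\sigma$ and $\sigma'$ lie in the same component of $\Inv(X)$. We say that $\sigma'$ is obtained by \emph{replacing} $r$ with $r'$.

Two distinct commuting reflections $r,r'$ are \emph{perpendicular at $x$} if $x$ lies on an oval of each of them. Then $j=rr'$ is a half-turn at $x$. Thus a summand attached to the rest of the surface at a single point can be replaced with any reflection perpendicular to it at this point.

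We will repeatedly use the reflection
\[\ell\colon E\to E,\qquad \ell(u,v)=(-u,u+v).\]
Its fixed set is the circle $u=0$, and $E/\ell$ is a M\"obius strip. We denote this reflection by $\sT$ when it occurs as a summand. By $\sR$ we denote the reflection of the unmarked projective plane, whose quotient is a disk with one branch point.

\begin{prop}\label{prop:oneoval}
Every component of $\Inv(X)$ contains a reflection with exactly one oval.
\end{prop}
\begin{proof}
By Proposition \ref{prop:extend}(1), the component contains a reflection. Choose one, say $\sigma$, with the least number of ovals, and suppose that $Q=S/\sigma$ has two different boundary circles $C_1,C_2$. Join them by an arc missing the special points, and let $U$ be a thin regular neighbourhood of the union of this arc and $C_2$. Then $U$ is an annulus cut off by a single arc, and all its special points lie on $C_2$. A second arc, parallel to $C_2$, cuts off from $U$ a disk containing these points.

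These two arcs exhibit a summand $r$ of $\sigma$ on an unmarked surface $K$, such that $K/r$ is an annulus without branch points and the points $x_1,x_2$ lie on different ovals. There are two possibilities for $\theta$. Accordingly, $K$ is the quotient of $\rr^2$ by the group generated by
\[(u,v)\mapsto(u,v+1),\qquad (u,v)\mapsto(u+1,\varepsilon v),\]
where $\varepsilon=\pm1$, and we can assume that
\[r(u,v)=(u,-v),\qquad x_1=(0,0),\qquad x_2=\left(0,\tfrac12\right).\]
The involution $j(u,v)=(-u,-v)$ commutes with $r$ and is a half-turn at $x_1$ and $x_2$. Put $r'=\ell$ if $\varepsilon=1$, and $r'(u,v)=(-u,v)$ if $\varepsilon=-1$. In both cases $r'$ commutes with $j$, and its only oval is the circle $u=0$, which contains $x_1$ and $x_2$. Since $r$ has two ovals, replacing it with $r'$ decreases the number of ovals, a contradiction.
\end{proof}

\begin{lem}\label{lem:three}
Let $K$ be the blow-up of $E$ at the origin, with exceptional circle $e$. The maps $\ell$ and $-\mathrm{id}$ induce reflections of $K$ which are perpendicular at a point of $e$. The first is a sum of $\sT$ and $\sR$. The second is a sum of three copies of $\sR$, and its oval is $e$.
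\end{lem}
\begin{proof}
Blowing up a point of an oval adds a summand $\sR$, which gives the description of the first map. The second map fixes $e$ and the three points of order two in $E$, and its quotient is a disk with three branch points. The two maps commute, and their ovals meet at the point of $e$ corresponding to the line $u=0$.
\end{proof}

\begin{thm}\label{thm:normal}
The group $\Mod(X)$ acts transitively on the set of components of $\Inv(X)$.
\end{thm}
\begin{proof}
Call a reflection of $(S,P)$ \emph{standard} if it is a sum of the equatorial reflection of a sphere, having all marked points on the equator, with copies of $\sT$ only or with copies of $\sR$ only. The kind and the number of these copies are determined by $S$, and they determine the quotient, its special points and $\theta$. So all standard reflections are conjugate, and it suffices to find one in each component.

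Start with a reflection $\sigma$ with one oval. Cut $S/\sigma$ along disjoint arcs into a central disk and a number of pieces attached to it. We do this so that the special points of the central disk are exactly those on the boundary of $S/\sigma$, and each other piece is a disk with one interior special point, a M\"obius strip, or a one-holed torus, the last two without special points.

A disk with an unmarked branch point gives a summand $\sR$, and a M\"obius strip with $\theta\neq0$ gives a summand $\sT$. Let $r$ be any of the remaining summands. Its only oval is unmarked, so in a model of $r$ we are free to choose the point $x$ of the oval at which it is attached. In each case we replace $r$ with a reflection $r'$ which has one oval and is perpendicular to $r$ at $x$.

\begin{enumerate}
\item \emph{The piece is a one-holed torus and $\theta\neq0$.} All such $\theta$ are equivalent, so we can use the following model. Let $t$ be the translation of $E$ by $(0,\frac12)$, and let $\Delta$ be a small $\ell$-invariant open disk about the origin. Remove $\Delta$ and $t(\Delta)$, and identify their boundaries by $t$. On the resulting surface $K$ the map $t$ induces $r$. The map $\ell$ commutes with $t$ and induces an involution $r'$. The fixed set of $r'$ consists of the two remaining arcs of the circle $u=0$, which are joined into one oval crossing the oval of $r$. We take a crossing point for $x$. The quotient $K/r'$ has one boundary circle, no special points and Euler characteristic $-1$. It is nonorientable because $E/\ell$ is. Hence it can be cut into two M\"obius strips, each of which gives $\sT$ or falls under (2).

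\item \emph{The piece is a M\"obius strip or a one-holed torus, and $\theta=0$.} Then $r$ is the equatorial reflection of a sphere with two crosscaps or two handles at the poles. Let $r'$ be the reflection in the great circle through $x$ and the poles. Extend it over the northern crosscap or handle as $\sR$ or $\sT$, and over the southern one so that it commutes with $r$. Then $r'$ is a sum of two copies of $\sR$ or of two copies of $\sT$.

\item \emph{The piece is a disk with a marked point which is not a branch point.} Then $r$ is the equatorial reflection of a sphere with marked poles. We take $r'$ as in (2). Both marked points lie on its oval.

\item \emph{The piece is a disk with a marked branch point.} Then $r$ acts on the projective plane by changing the sign of the first homogeneous coordinate, the marked point is $[1:0:0]$, and we take $x=[0:0:1]$. Let $r'$ change the sign of the second coordinate. It is a copy of $\sR$ with a marked point on the oval.
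\end{enumerate}

We perform first the replacements (1), and then (2), (3) and (4). Now all marked points lie on the oval, and our reflection is a sum of a marked sphere with copies of $\sR$ and $\sT$. If both kinds occur, then one arc in the quotient cuts off a summand which is a sum of $\sT$ and $\sR$. By Lemma \ref{lem:three}, we can replace it with a sum of three copies of $\sR$. After finitely many such steps the reflection is standard.
\end{proof}

\section{The graph of commuting involutions}\label{sec:graph}
By Theorem \ref{thm:normal}, in order to prove that $\Inv(X)$ is connected it is enough to find one component which is invariant under $\Mod(X)$. Let $\rho$ be a reflection of $(S,P)$, and let $H\leq\Mod(X)$ be the stabilizer of its component. Observe that $H$ contains the centralizer of every vertex of this component.

\begin{lem}\label{lem:local}
Let $Y\subset S$ be a $\rho$-invariant subsurface whose boundary is one unmarked circle reflected by $\rho$.
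\begin{enumerate}
\item If $Y$ is a disk with exactly two marked points, both fixed by $\rho$, then $H$ contains the half twist in $Y$. The same holds for the crosscap transposition if the two points are blown up instead of marked.
\item If $Y$ is an unmarked one-holed torus, then $H$ contains the twists about all nonseparating circles in $Y$.
\item If $Y$ is a M\"obius strip with exactly one marked point, then $H$ contains the push of this point along a generator of $\pi_1(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Cap off $Y$ with a disk centred at $x$. We obtain a summand $r$ of $\rho$ on a closed surface $K$. By Proposition \ref{prop:extend}(2), there is a half-turn $j$ at $x$ commuting with $r$. By Lemma \ref{lem:replace}(1), for any such $j$ the map $j|_Y$ extends to an involution $\iota$ in the component of $\rho$. It remains to check that the element in question commutes with $\iota$.

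In (1) we view the disk as a round one, with the two points placed symmetrically, and take for $j$ the rotation through $\pi$. It commutes with the half twist, also after blowing up.

In (2) the map $j$ is an orientation-preserving involution of a torus with a fixed point, so it acts as $-1$ on homology. Hence it preserves the isotopy class of every nonseparating circle $c$ in $Y$. As it also preserves the orientation of $Y$, we have $\iota t_c\iota^{-1}=t_c$.

In (3) the surface $K$ is a projective plane, so the fixed set of $j$ consists of $x$ and a one-sided circle $c\subset Y$. The marked point is fixed by $j$ and therefore lies on $c$. Since $\iota$ fixes $c$ pointwise, it commutes with the push along $c$.
\end{proof}

\begin{thm}\label{thm:graph}
For every compact connected surface $X$ of negative Euler characteristic, the graph $\Inv(X)$ is connected.
\end{thm}
\begin{proof}
We show that $H=\Mod(S,P)$ for a suitable $\rho$. In both cases below the marked points $p_1,\ldots,p_k$ lie in this order on an arc of an oval, and $D$ is a thin disk about this arc. By Lemma \ref{lem:local}(1), $H$ contains the half twists of consecutive marked points, hence all braids supported in $D$. We will check that $H$ maps onto $\Mod(S)$, which is all we need if $k=0$, and then verify the remaining assumption of Lemma \ref{lem:birman}.

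Suppose first that $S$ is orientable of genus $h\geq0$. Represent it as the double of a planar surface $F$ with boundary circles $b_0,\ldots,b_h$, where $P\subset b_0$, and let $\rho$ interchange the two copies of $F$. Let $a$ be an arc in $F\setminus P$ which joins $b_i$, $i\geq1$, to a different boundary circle, and let $\hat a$ be its double. The double of a regular neighbourhood of $a\cup b_i$ is a one-holed torus as in Lemma \ref{lem:local}(2). Hence $t_{\hat a},t_{b_i}\in H$. Since $\rho\in H$ reverses the orientation, $H$ maps onto $\Mod(S)$ by Proposition \ref{prop:lick}.

If $k\geq1$, choose arcs $a_1,\ldots,a_h$ in $F$, meeting only at $p_1$, such that $a_i$ joins $p_1$ to $b_i$. The push of $p_1$ along $\hat a_i$ is a product of twists, in opposite directions, about the doubles of two arcs parallel to $a_i$. So it belongs to $H$, and by conjugation so does the push along $t_{b_i}(\hat a_i)$. The loops $\hat a_i$ and $t_{b_i}(\hat a_i)$ generate the image of the fundamental group of the graph $\{p_1\}\cup\bigcup_i(\hat a_i\cup b_i)$. The complement of this graph in $S$ is an open disk, in which $p_2,\ldots,p_k$ lie on an arc issuing from $p_1$. Thus Lemma \ref{lem:birman} applies.

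Suppose now that $S$ is nonorientable of genus $g\geq1$. Place points $q_1,\ldots,q_g,p_1,\ldots,p_k$ in this order on the equator of a sphere, and let $S$ be the blow-up at $q_1,\ldots,q_g$. Let $\rho$ be induced by the equatorial reflection. It has an isolated fixed point $z_i$ on the $i$-th exceptional circle, namely the direction perpendicular to the equator.

By Lemma \ref{lem:local}(1), $H$ contains all $u_i$. We can represent $\alpha_i$ by the lift of the round circle which crosses the equator perpendicularly at $q_i$ and $q_{i+1}$. This representative is $\rho$-invariant and passes through $z_i$, where $\rho$ preserves the local orientation. Hence $\rho$ commutes with $t_{\alpha_i}$, and $t_{\alpha_i}\in H$.

Let $g\geq4$. To prove that $t_\beta\in H$, let $Y$ be the blow-up of an invariant disk containing $q_1,q_2,q_3$ and none of the other chosen points. By Proposition \ref{prop:nonor} and the previous paragraph, $H$ contains every mapping class supported in $Y$. The summand of $\rho$ corresponding to $Y$ is a sum of three copies of $\sR$, so we can identify it with the second reflection of Lemma \ref{lem:three} and replace it with the first. We obtain a reflection $\rho'$ in the component of $\rho$ which equals $\rho$ outside $Y$.

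In the notation of Lemmas \ref{lem:replace} and \ref{lem:three}, the circle $\varphi(e)$ is the oval of $j\varphi r'\varphi^{-1}$. On the capping disk this map equals $jr$, so $\varphi(e)$ crosses the disk along a diameter transverse to the oval of $r$. Therefore $\delta=\varphi(e)\cap Y$ is a $\rho'$-invariant arc whose ends are interchanged by $\rho$. Cutting $Y$ along $\delta$ gives a one-holed torus, because so does cutting $K$ along $e$.

Isotope $\beta$ so that it consists of an arc $\delta_0\subset Y$ with the same ends as $\delta$, passing through the three crosscaps, and a $\rho$-invariant arc $\eta$ outside $Y$, passing through $z_4$. Cutting $Y$ along $\delta_0$ gives two disks joined by three half-twisted bands, which is again a one-holed torus. The identity of $\partial Y$ and a homeomorphism $\delta\to\delta_0$ fixing the ends define a homeomorphism between the boundaries of these two one-holed tori. It extends over the tori, and gives a homeomorphism $f$ supported in $Y$ with $f(\delta)=\delta_0$. The circle $\beta'=f^{-1}(\beta)=\delta\cup\eta$ is invariant under $\rho'$ and passes through its isolated fixed point $z_4$. Hence $t_{\beta'}$ commutes with $\rho'$ and belongs to $H$. Since $f\in H$, we get $t_\beta\in H$. By Proposition \ref{prop:nonor}, $H$ maps onto $\Mod(S)$.

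Finally, if $k\geq1$, let $\mu_i$ be the loop which runs from $p_1$ through the northern hemisphere to the $i$-th exceptional circle, goes once around it, and returns the same way. Lemma \ref{lem:local}(3), applied to the blow-up of an invariant disk containing only $q_g$ and $p_1$, shows that $H$ contains the push along $\mu_g$. One of $u_i^{\pm1}$ maps $\mu_{i+1}$ to $\mu_i$ or to its inverse, so $H$ contains the pushes along all $\mu_i$. Again Lemma \ref{lem:birman} applies.
\end{proof}

\section{Branch loci of Klein surfaces}\label{sec:branch}
We can now extend the result of \cite{BEMS} to all topological types, and at the same time pass from the moduli space to the Teichm\"uller space.

\begin{thm}\label{thm:main}
Let $X$ be a compact connected surface of negative Euler characteristic. The set $\Br(X)$ of hyperbolic structures which admit a nontrivial isometry is a connected subset of $\Teich(X)$. So is the set of structures which admit an isometry of order two.
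\end{thm}
\begin{proof}
By Proposition \ref{prop:fix}, the fixed set of each vertex of $\Inv(X)$ is connected. Two adjacent vertices generate a finite group, so their fixed sets intersect. By Theorem \ref{thm:graph}, the union $\Br_2$ of the fixed sets of all involutions is connected.

Any other point of $\Br(X)$ is fixed by an element $f$ of odd prime order. By Proposition \ref{prop:extend}(3), $f$ lies in a finite group containing an involution. Applying Proposition \ref{prop:fix} to this group and to $\gen{f}$, we see that the fixed set of $f$ is a connected subset of $\Br(X)$ which meets $\Br_2$.
\end{proof}

\begin{cor}\label{cor:moduli}
The branch locus of the moduli space of Klein surfaces homeomorphic to $X$ is connected. In particular, the real algebraic curves of genus at least two and of a fixed topological type which have a nontrivial real automorphism form a connected subset of their moduli space. Moreover, for every subgroup $\Gamma\leq\Mod(X)$ the preimage of the branch locus in $\Teich(X)/\Gamma$ is connected.
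\end{cor}
\begin{proof}
Each of these sets is a continuous image of $\Br(X)$.
\end{proof}

\begin{rem}
For orientable $X$ it is essential that isometries are allowed to reverse the orientation, as the isolated points of \cite{Kulkarni} show. The additional symmetry given by Proposition \ref{prop:extend}(3) is anticonformal in this case.
\end{rem}

\section{Real loci and branch loci of Riemann surfaces}\label{sec:riemann}
In this section $X$ is closed and orientable of genus $g\geq2$, and $\Mod^+(X)$ is the subgroup of orientation-preserving classes. Thus $\mathcal{M}_g=\Teich(X)/\Mod^+(X)$ is the moduli space of complex curves. Let $\mathcal{R}_g\subset\Teich(X)$ be the set of surfaces with an anticonformal involution, and let $\Br_g^+\subset\Teich(X)$ be the set of surfaces with a nontrivial conformal automorphism.

Each of these sets is a locally finite union of closed connected sets, so its components are relatively open. Consequently its image in $\mathcal{M}_g$ is connected if and only if $\Mod^+(X)$ permutes its components transitively. It was proved in \cite{BSS} that the image of $\mathcal{R}_g$ in $\mathcal{M}_g$ is connected (see also \cite{CI}). It turns out that there is no need to pass to the quotient.

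\begin{thm}\label{thm:real}
The set $\mathcal{R}_g$ is connected for every $g\geq2$.
\end{thm}
\begin{proof}
Let $n=2g+2$, and identify $X$ with the curve $y^2=x^n-1$. Let $H\leq\Mod^+(X)$ be the stabilizer of the component of $\mathcal{R}_g$ containing this curve. By the result of \cite{BSS}, it suffices to show that $H=\Mod^+(X)$. Note that $H$ contains the conformal automorphisms of every surface in this component, in particular the hyperelliptic involution.

Let $w_k=\exp(2\pi ik/n)$, with indices modulo $n$. Let $e_k$ be the arc of the unit circle from $w_k$ to $w_{k+1}$, and let $c_k\subset X$ be its preimage. Move $w_n=1$ along the real axis to $0$, and at the same time move $w_k$, $1\leq k<n$, uniformly along the unit circle to $\exp(\pi i(2k-1)/(n-1))$. The configuration remains invariant under complex conjugation, so the corresponding hyperelliptic curves form a path in $\mathcal{R}_g$.

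The rotation through $2\pi/n$ preserves the initial configuration, and the rotation through $2\pi/(n-1)$ preserves the final one. Using the path, we regard them as mapping classes $\omega_0,\omega_1$ of the sphere with marked points $w_1,\ldots,w_n$. Their lifts to $X$ belong to $H$. We have $\omega_0(e_k)=e_{k+1}$ for all $k$. In the final configuration $e_1,\ldots,e_{n-2}$ are still arcs of the unit circle, while $e_{n-1}$ and $e_n$ are radii. Hence
\[\omega_1(e_k)=e_{k+1}\ \text{ for }1\leq k\leq n-3,\qquad \omega_1(e_{n-2})=e',\qquad \omega_1(e_{n-1})=e_n^{-1},\]
where $e'$ is the arc of the unit circle from $w_{n-1}$ to $w_1$. The arcs $e_{n-1},e_n,e'$ bound a triangle with no marked points inside, so one of the two half twists about $e_n$, call it $s$, maps $e_{n-1}$ to $e'$. Thus $\omega_1$ and $s\omega_0$ agree on the chain $e_1,\ldots,e_{n-1}$, and by the Alexander method \cite[Section 2.3]{FM} they are equal. The half twist $s$ lifts to $t_{c_n}^{\pm1}$, so $t_{c_n}\in H$. Conjugating by a lift of $\omega_0$, we get $t_{c_k}\in H$ for all $k$.

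The inversion $x\mapsto1/\bar x$ lifts to the anticonformal involutions
\[(x,y)\mapsto\left(1/\bar x,\ \pm i\bar y/\bar x^{g+1}\right).\]
One of them, say $\rho$, has the $g+1$ ovals $c_2,c_4,\ldots,c_n$. Hence $X$ is the double of the planar surface $F=X/\rho$, and $c_1$ is the double of an arc joining two different boundary circles of $F$. The double of any orientation-preserving homeomorphism of $F$ commutes with $\rho$. It therefore preserves the connected fixed set of $\rho$ in $\Teich(X)$, and belongs to $H$. Such homeomorphisms act transitively on the arcs joining different boundary circles, so $H$ contains all the generators listed in Proposition \ref{prop:lick}.
\end{proof}

Although the image of $\Br_g^+$ in $\mathcal{M}_g$ is usually disconnected \cite{BCI}, its hyperelliptic component has a connected preimage.

\begin{thm}\label{thm:conformal}
All hyperelliptic surfaces in $\Teich(X)$ lie in one component of $\Br_g^+$. In particular, $\Br_g^+$ is connected if and only if its image in $\mathcal{M}_g$ is connected.
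\end{thm}
\begin{proof}
Let $p$ be a polynomial of degree $g+1$ with simple nonzero roots, two of them inside the unit circle and the others outside it. Identify $X$ with the curve $y^2=p(x^2)$, and let $H\leq\Mod^+(X)$ be the stabilizer of the component of $\Br_g^+$ containing it. By Proposition \ref{prop:fix}, $H$ contains the centralizers in $\Mod^+(X)$ of the hyperelliptic involution and of the involution $\kappa(x,y)=(-x,y)$.

Join the $2g+2$ branch points by a chain of arcs, of which the first three lie inside the unit circle, the fourth crosses it once, and the others lie outside. The twists about their preimages commute with the hyperelliptic involution. The preimage of the unit circle has two components; let $m$ be one of them. As $x$ runs along a half of the unit circle, $p(x^2)$ winds twice about zero, so $y$ returns to its initial value. Hence $\kappa(m)=m$, and $t_m$ commutes with $\kappa$.

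These twists include the Humphries generators \cite[Section 4.4]{FM}, so $H=\Mod^+(X)$. Since all hyperelliptic involutions are conjugate and have connected fixed sets, the first claim follows. If the image of $\Br_g^+$ in $\mathcal{M}_g$ is connected, then every component is a translate of this invariant one, which proves the second claim.
\end{proof}

\end{document}
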